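\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\numberwithin{equation}{section}

\title[A short proof of the CLT for the capacity of the range]{A short proof of the CLT for the capacity\\ of the range of stable random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

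\begin{abstract}
We give a short proof of the central limit theorem of Cygan, Sandri\'c and \v{S}ebek for the capacity of the range of symmetric $\alpha$-stable random walks on $\ZZ^d$ with $d/\alpha>5/2$. A single second moment estimate, obtained from H\"older's inequality, reduces the problem to the central limit theorem for bounded i.i.d.\ random variables. Positivity of the limiting variance follows from a covariance identity. A variant of this identity shows that the theorem also holds for walks without one-step loops.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_i\}_{i\ge1}$ be i.i.d.\ random variables with values in $\ZZ^d$, and let $S_n=S_0+X_1+\dots+X_n$ be the associated random walk. We write $\bbP_x$ for its law when $S_0=x$, and $\bbP=\bbP_0$. The transition probabilities and the Green function are
\[
p_n(x)=\bbP(S_n=x),\qquad G(x)=\sum_{n\ge0}p_n(x),\qquad G(x,y)=G(y-x).
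\]
For a finite set $A\subset\ZZ^d$ let $T_A^+=\inf\{n\ge1:S_n\in A\}$. The equilibrium measure and the capacity of $A$ are given by
\[
e_A(x)=\bbP_x(T_A^+=\infty)\,\ind_A(x),\qquad \Capa(A)=\sum_{x\in A}e_A(x).
\]
This article concerns the fluctuations of
\[
\calC_n=\Capa(\calR_n),\qquad\text{where}\quad\calR_n=\{S_0,\dots,S_n\}.
\]
Cygan, Sandri\'c and \v{S}ebek \cite{CSS} studied them under four hypotheses.

\begin{itemize}
\item[(\textbf{A1})] The support of $p_1$ generates the group $\ZZ^d$.

\smallskip
\item[(\textbf{A2})] The walk is symmetric, and it is strongly transient, meaning that
\[
\kappa=\sum_{n\ge0}(n+1)\,p_n(0)<\infty.
\]

\item[(\textbf{A3})] For some $\alpha\in(0,2]$ and some function $b$ which varies regularly with index $1/\alpha$, the sequence $S_n/b(n)$ converges in distribution to a non-degenerate $\alpha$-stable law on $\mathbb{R}^d$.

\smallskip
\item[(\textbf{A4})] One-step loops occur with positive probability: $p=p_1(0)>0$.
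\end{itemize}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{CSS}}]\label{thm:CLT}
Assume \textup{(\textbf{A1})--(\textbf{A4})} and $d/\alpha>5/2$. Then $\Var(\calC_n)/n\to\sigma_d^2$ for some $\sigma_d\in(0,\infty)$, and
\begin{equation}\label{eq:CLT}
\frac{\calC_n-\bbE[\calC_n]}{\sqrt n}\xrightarrow[n\to\infty]{\mathrm{(d)}}\sigma_d\,\calN(0,1),
\end{equation}
where $\calN(0,1)$ is the standard normal law.
\end{theorem}

We use (\textbf{A1}) and (\textbf{A3}) only through the standard local bound of Le Gall and Rosen \cite[Proposition 2.4]{LR}: under these two hypotheses there is $C>0$ such that $p_n(x)\le C\,b(n)^{-d}$ for all $n\ge1$ and $x\in\ZZ^d$. As $b$ is regularly varying with index $1/\alpha$, it follows that if $d/\alpha>5/2$, then there are $\eps\in(0,1/2)$ and $K>0$ such that
\begin{equation}\label{eq:decay}
\sup_{x\in\ZZ^d}p_n(x)\le K(n+1)^{-\frac52(1+\eps)},\qquad n\ge0.
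\end{equation}
Note that \eqref{eq:decay} implies $\kappa<\infty$.

It is asked in \cite{CSS} whether (\textbf{A4}) can be dropped. In the last subsection, which is not needed for Theorem \ref{thm:CLT}, we show that it can.

\begin{theorem}\label{thm:noloops}
The conclusion of Theorem \ref{thm:CLT} holds for every symmetric random walk on $\ZZ^d$ which satisfies \eqref{eq:decay}. In particular, it holds under \textup{(\textbf{A1})--(\textbf{A3})} and $d/\alpha>5/2$.
\end{theorem}

\subsection*{Outline of the proof}
Apart from \eqref{eq:decay} and the classical central limit theorem, everything that we need is proved below. There are three steps.
\begin{itemize}
\item[(i)] Cutting a path after $m$ steps changes the capacity by an error of order at most $m^{1/2-\eps}$ in $L^2$ (Lemma \ref{lm:error}). Minkowski's inequality turns this into an estimate for an additive functional of a single walk, and that estimate is one application of H\"older's inequality.
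\item[(ii)] When the path is cut dyadically, the errors at each scale are independent. Hence $\calC_n-\bbE[\calC_n]$ lies within $K\sqrt n\,m^{-\eps}$ in $L^2$ of the sum of the centered capacities of blocks of a \emph{fixed} length $m$ (Lemma \ref{lm:blocks}). This gives both the convergence of the variance and the normal limit.
\item[(iii)] The covariance of $\calC_n$ with the number of loops equals $-np\,\bbE[\calC_n-\calC_{n-1}]$. Since $\bbE[\calC_n]$ grows linearly (Lemma \ref{lm:mean}), the Cauchy--Schwarz inequality gives $\sigma_d>0$ (Lemma \ref{lm:positive}).
\end{itemize}
In comparison with \cite{CSS}, step (i) replaces the moment estimates for two independent walks and the distinction between three regimes of $d/\alpha$. Step (ii) replaces the a priori variance bound, Hammersley's lemma, the fourth moment bound and the Lindeberg--Feller theorem. Step (iii) replaces the loop decomposition, the random time change and the strong law of large numbers.

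\subsection*{Literature overview and related results}
The study of $\{\calC_n\}_{n\ge0}$ goes back to the strong law of Jain and Orey \cite{JO}. For the simple random walk, the central limit theorem is due to Asselah, Schapira and Sousi \cite{ASS} for $d\ge6$, and to Schapira \cite{Sch} for $d=5$, where the normalization is $\sqrt{n\log n}$. The proof in \cite{CSS} develops the scheme of \cite{ASS}, whose dyadic decomposition originates in the work of Le Gall \cite{LG}. This scheme has since been applied to walks on groups by Mrazovi\'c, Sandri\'c and \v{S}ebek \cite{MSS}, and to other functionals of the range by Adhikari and Okada \cite{AO}. An almost sure invariance principle for stable walks is proved in \cite{CSS2}; it assumes (\textbf{A4}) and takes the variance asymptotics from \cite{CSS}.

Several of our ingredients are borrowed. Lemma \ref{lm:mean} is the energy argument of \cite[Section 2]{CSS}, and the upper bound in Lemma \ref{lm:cap} is \cite[Proposition 1.2]{ASS}; we include their short proofs. The reduction to the i.i.d.\ central limit theorem in step (ii) is the method of Mathieu and Sisto \cite[Section 4]{MS}. They assume errors that are bounded in $L^2$, whereas here the errors may grow. The idea that loops or double backtracks force fluctuations of order $\sqrt n$ comes from \cite{AS,ASS,CSS}; see also the variance lower bound in \cite[Section 4]{MS}. Bounding a variance from below through a covariance is the Cram\'er--Rao argument. We have not found the proof of step (i), or the covariance identities of Section \ref{sec:CLT}, in earlier work on the capacity of the range.

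\subsection*{Notation}
We write $\overline Y=Y-\bbE[Y]$ and $\|Y\|=\bbE[Y^2]^{1/2}$, while $|f|_q$ is the norm in $\ell^q(\ZZ^d)$. The letter $K$ denotes a constant that depends only on the walk and on $\eps$, and it may change from line to line. For $0\le r\le s$ we put
\[
\calC[r,s]=\Capa(\{S_r,\dots,S_s\}).
\]
Capacity is translation invariant, so $\calC[r,s]$ is a function of $X_{r+1},\dots,X_s$ and has the law of $\calC_{s-r}$. Also, $0\le\calC[r,s]\le s-r+1$.

\section{On the mean of $\{\calC_n\}_{n\ge0}$}

In this section, we check that $\bbE[\calC_n]$ grows linearly. A transient walk visits a finite set $A$ finitely often. Decomposing according to the last visit gives
\begin{equation}\label{eq:lastexit}
\sum_{x\in A}G(y,x)\,e_A(x)=\bbP_y(S_n\in A\text{ for some }n\ge0),\qquad y\in\ZZ^d,
\end{equation}
and the right hand side equals $1$ for $y\in A$. For finitely supported $f,g\colon\ZZ^d\to\mathbb{R}$ we set $\langle f,g\rangle_G=\sum_{x,y}f(x)G(x,y)g(y)$.

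\begin{lemma}\label{lm:mean}
Assume \textup{(\textbf{A2})}. Then $\bbE[\calC_n]\ge(n+1)/(2\kappa)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The transition operator $P$ is a self-adjoint contraction of $\ell^2(\ZZ^d)$, and $G=\sum_{k\ge0}P^k(I+P)P^k$. Hence the form $\langle\cdot,\cdot\rangle_G$ is symmetric and positive semidefinite. Let $L=\sum_{k=0}^n\ind_{\{S_k\}}$ and $e=e_{\calR_n}$. By \eqref{eq:lastexit} we have $\langle L,e\rangle_G=n+1$ and $\langle e,e\rangle_G=\calC_n$. Two applications of the Cauchy--Schwarz inequality give
\[
n+1\le\bbE\big[\calC_n^{1/2}\langle L,L\rangle_G^{1/2}\big]\le\bbE[\calC_n]^{1/2}\,\bbE[\langle L,L\rangle_G]^{1/2}.
\]
By symmetry $\bbE[G(S_j)]=\sum_{k\ge j}p_k(0)$, and so
\[
\bbE[\langle L,L\rangle_G]=\sum_{i,k=0}^n\bbE[G(S_{|k-i|})]\le2(n+1)\sum_{j\ge0}\sum_{k\ge j}p_k(0)=2(n+1)\kappa.\qedhere
\]
\end{proof}

\section{Error term estimates}

In this section, we bound the error made by cutting a path in two,
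\[
\calE(r,s,t)=\calC[r,s]+\calC[s,t]-\calC[r,t],\qquad 0\le r<s\le t.
\]
The first lemma is deterministic. We write $G(A,B)=\sum_{x\in A}\sum_{y\in B}G(x,y)$.

\begin{lemma}\label{lm:cap}
Assume \textup{(\textbf{A2})}. For all finite $A,B\subset\ZZ^d$,
\[
0\le\Capa(A)+\Capa(B)-\Capa(A\cup B)\le2G(A,B).
\]
\end{lemma}

\begin{proof}
The lower bound follows from $e_{A\cup B}\le e_A+e_B$. For $x\in A\setminus B$ we have
\[
e_A(x)\le e_{A\cup B}(x)+\bbP_x(T_B^+<\infty)\le e_{A\cup B}(x)+G(\{x\},B),
\]
and for $x\in A\cap B$ we have $e_A(x)\le1\le G(\{x\},B)$. Thus
\[
\Capa(A)\le\sum_{x\in A\setminus B}e_{A\cup B}(x)+G(A,B).
\]
Adding the same inequality with $A$ and $B$ interchanged gives the upper bound.
\end{proof}

The next lemma is the only place where the exponent $5/2$ is used.

\begin{lemma}\label{lm:error}
Assume \textup{(\textbf{A2})} and \eqref{eq:decay}. Then
\[
\|\calE(r,s,t)\|\le K(s-r)^{1/2-\eps},\qquad 0\le r<s\le t.
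\]
\end{lemma}

\begin{proof}
Let $V_j=\sum_{k\ge j}G(S_k)$. By Lemma \ref{lm:cap},
\[
0\le\calE(r,s,t)\le2\sum_{i=r}^{s}\ \sum_{k\ge s}G(S_k-S_i),
\]
and the inner sum has the law of $V_{s-i}$. Minkowski's inequality therefore gives $\|\calE(r,s,t)\|\le2\sum_{j=0}^{s-r}\|V_j\|$. Since $\eps<1/2$, it suffices to prove that
\begin{equation}\label{eq:V}
\bbE[V_j^2]\le K(j+1)^{-1-2\eps},\qquad j\ge0.
\end{equation}

As $p_n$ is a probability vector, $|p_n|_q\le|p_n|_\infty^{1-1/q}$ for $q\ge1$. So \eqref{eq:decay} yields
\[
|p_n|_{5/3}\le K(n+1)^{-1-\eps}\qquad\text{and}\qquad|p_n|_5\le K(n+1)^{-2-2\eps}.
\]
Consequently $G=\sum_np_n$ belongs to $\ell^{5/3}$, and $H=G*G=\sum_n(n+1)p_n$ belongs to $\ell^5$. By symmetry, $\bbE_x\big[\sum_{l\ge0}G(S_l)\big]=H(x)$. We expand the square, apply the Markov property at time $k$, and use H\"older's inequality with $\frac15+\frac35+\frac15=1$:
\begin{align*}
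\bbE[V_j^2]&\le2\sum_{k\ge j}\bbE\Big[G(S_k)\sum_{l\ge k}G(S_l)\Big]
=2\sum_{k\ge j}\sum_{x\in\ZZ^d}p_k(x)\,G(x)\,H(x)\\
&\le2\,|G|_{5/3}\,|H|_5\sum_{k\ge j}|p_k|_5\le K(j+1)^{-1-2\eps}.
\end{align*}
This is \eqref{eq:V}.
\end{proof}

\section{Variance estimates}

In this section, we compare $\overline\calC_n$ with a sum of independent random variables. For $n,m\ge1$ we cut the time interval $[0,n]$ at the multiples of $m$ and set
\[
Z_{n,m}=\sum_{0\le i<n/m}\overline\calC\big[im,\,(i+1)m\wedge n\big].
\]

\begin{lemma}\label{lm:blocks}
Assume \textup{(\textbf{A2})} and \eqref{eq:decay}. Then $\|\overline\calC_n-Z_{n,m}\|\le K\sqrt n\,m^{-\eps}$ for all $n,m\ge1$.
\end{lemma}

\begin{proof}
Passing from $m$ to $2m$ removes the cuts at the odd multiples of $m$, so
\[
Z_{n,m}-Z_{n,2m}=\sum_{i\ge0:\ (2i+1)m<n}\overline\calE\big(2im,\,(2i+1)m,\,(2i+2)m\wedge n\big).
\]
This sum has at most $n/m$ terms. They are centered, and they are independent because they depend on disjoint sets of steps. By Lemma \ref{lm:error},
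\[
\|Z_{n,m}-Z_{n,2m}\|\le\sqrt{n/m}\cdot Km^{1/2-\eps}=K\sqrt n\,m^{-\eps}.
\]
We apply this bound to $m,2m,4m,\dots$ and sum the geometric series. The claim follows, since $Z_{n,2^lm}=\overline\calC_n$ as soon as $2^lm\ge n$.
\end{proof}

Put $s_n=\|\overline\calC_n\|/\sqrt n$. The variable $Z_{n,m}$ is a sum of $\lfloor n/m\rfloor$ independent copies of the bounded variable $\overline\calC_m$ and of a remainder bounded by $m$ in absolute value. Hence, for fixed $m$ and $n\to\infty$, additivity of the variance and the classical central limit theorem give
\begin{equation}\label{eq:iid}
\frac{\|Z_{n,m}\|}{\sqrt n}\longrightarrow s_m\qquad\text{and}\qquad\frac{Z_{n,m}}{\sqrt n}\xrightarrow{\mathrm{(d)}}s_m\,\calN(0,1).
\end{equation}

\begin{lemma}\label{lm:variance}
Assume \textup{(\textbf{A2})} and \eqref{eq:decay}. Then $s_n$ converges to a finite limit $\sigma_d\ge0$.
\end{lemma}

\begin{proof}
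By Lemma \ref{lm:blocks} and \eqref{eq:iid} we have $\limsup_{n\to\infty}|s_n-s_m|\le Km^{-\eps}$ for every $m\ge1$. Thus $\{s_n\}_{n\ge1}$ is a Cauchy sequence.
\end{proof}

\section{CLT for $\{\calC_n\}_{n\ge0}$}\label{sec:CLT}

In this section, we show that $\sigma_d>0$ and complete the proofs of both theorems.

\subsection*{Strict positivity of $\sigma_d$}
A loop uses up one unit of time and leaves the range unchanged. This determines the covariance of $\calC_n$ with the number of loops.

\begin{lemma}\label{lm:positive}
Assume \textup{(\textbf{A2})}, \textup{(\textbf{A4})} and \eqref{eq:decay}. Then $\sigma_d\ge\sqrt p/(2\kappa)>0$.
\end{lemma}

\begin{proof}
Let $N_n=\sum_{i=1}^n\ind_{\{X_i=0\}}$. For $1\le i\le n$, the law of $\calR_n$ given $X_i=0$ is the law of $\calR_{n-1}$. Therefore
\[
\Cov(\calC_n,N_n)=\sum_{i=1}^np\,\big(\bbE[\calC_n\mid X_i=0]-\bbE[\calC_n]\big)=-np\,\bbE[\calC_n-\calC_{n-1}].
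\]
Since $\Var(\calC_n)=ns_n^2$ and $\Var(N_n)\le np$, the Cauchy--Schwarz inequality gives $\bbE[\calC_n-\calC_{n-1}]\le s_n/\sqrt p$. We sum these bounds and use Lemmas \ref{lm:mean} and \ref{lm:variance} to get
\[
\frac1{2\kappa}\le\limsup_{n\to\infty}\frac{\bbE[\calC_n]}{n}\le\lim_{n\to\infty}\frac1n\sum_{k=1}^n\frac{s_k}{\sqrt p}=\frac{\sigma_d}{\sqrt p}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:CLT}}
The hypotheses imply \eqref{eq:decay}, so by Lemmas \ref{lm:variance} and \ref{lm:positive} we have $\Var(\calC_n)/n\to\sigma_d^2\in(0,\infty)$. Let $\theta\in\mathbb{R}$ and $m\ge1$. Lemma \ref{lm:blocks}, \eqref{eq:iid} and the inequality $|e^{\mathrm{i}u}-e^{\mathrm{i}v}|\le|u-v|$ show that
\[
\limsup_{n\to\infty}\Big|\bbE\big[e^{\mathrm{i}\theta\overline\calC_n/\sqrt n}\big]-e^{-\theta^2s_m^2/2}\Big|\le K|\theta|\,m^{-\eps}.
\]
Letting $m\to\infty$, we see that the characteristic function of $\overline\calC_n/\sqrt n$ converges to $e^{-\theta^2\sigma_d^2/2}$. This proves \eqref{eq:CLT}.\qed

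\subsection*{Proof of Theorem \ref{thm:noloops}}
Hypothesis (\textbf{A4}) was used only in Lemma \ref{lm:positive}, so it remains to show that $\sigma_d>0$ without it. We replace loops by double backtracks.

Capacity is monotone: if $A\subseteq B$, then $\Capa(A)=\langle e_A,e_B\rangle_G\le\Capa(B)$ by \eqref{eq:lastexit} and symmetry. Together with the subadditivity from Lemma \ref{lm:cap}, this shows that $\Delta_n=\calC_{n+2}-\calC_n$ takes values in $[0,2]$.

Fix $a\in\ZZ^d$ with $q=p_1(a)=p_1(-a)>0$, and define
\[
B_i=\{(X_i,X_{i+1},X_{i+2})=(a,-a,a)\},\qquad Y_i=q^{-3}\ind_{B_i}-q^{-1}\ind_{\{X_i=a\}}.
\]
The variables $Y_i$ are centered and uniformly bounded, and $Y_i$ and $Y_j$ are independent when $|i-j|\ge3$. Hence $\|Y_1+\dots+Y_n\|\le K\sqrt n$.

Let $1\le i\le n$. On $B_i$ we have $S_{i+1}=S_{i-1}$ and $S_{i+2}=S_i$, so deleting the steps $X_{i+1}$ and $X_{i+2}$ does not change $\calR_{n+2}$. It follows that $\bbE[\calC_{n+2}\mid B_i]=\bbE[\calC_n\mid X_i=a]$, and thus
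\[
\Cov(\calC_{n+2},Y_i)=-\bbE[\Delta_n\mid X_i=a].
\]
Put $M_n=(qn)^{-1}\sum_{i=1}^n\ind_{\{X_i=a\}}$. Averaging over $i$ and using the Cauchy--Schwarz inequality, we obtain
\[
\bbE[\Delta_nM_n]=-\frac1n\Cov(\calC_{n+2},Y_1+\dots+Y_n)\le Ks_{n+2}.
\]
Since $0\le\Delta_n\le2$ and $\|M_n-1\|\le(qn)^{-1/2}$, this gives $\limsup_{n\to\infty}\bbE[\Delta_n]\le K\sigma_d$. Finally, $\calC_{2n}=\calC_0+\sum_{k=0}^{n-1}\Delta_{2k}$, and Lemma \ref{lm:mean} yields
\[
\frac1\kappa\le\limsup_{n\to\infty}\frac{\bbE[\calC_{2n}]}{n}\le K\sigma_d.
\]
Hence $\sigma_d>0$.\qed

\end{document}
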